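\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,d}
\newcommand{\1}{\mathbf1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Lenses at complex energy]{Lenses at complex energy:\\ A short disproof of Simon's $L^2$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

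\begin{document}

\begin{abstract}
Becker and Yang showed that, for $d\ge2$ and $0\le\sigma<1/3$, a smooth nonnegative potential can make $\|V\|_\infty+\int_{\R^d}|x|^{1-d+\sigma}|V(x)|^2\dd x$ arbitrarily small while $-\Delta+V$ has pure point spectrum. We give a short, self-contained proof of their theorem. It rests on one resolvent estimate at complex energies. We obtain this estimate in the plane from a scalar differential equation that never has to be analyzed, and in higher dimensions by induction.
\end{abstract}
\maketitle

\section{Introduction and main result}

Let $d\ge2$ and $\sigma\ge0$. We measure the size of a real potential $V$ on $\R^d$ by
\[
 \mathcal I_{d,\sigma}(V)\coloneqq\int_{\R^d}|x|^{1-d+\sigma}|V(x)|^2\dd x .
\]
In \cite[Problem~8]{Simon00}, Simon asked for a proof that $-\Delta+V$ has absolutely continuous spectrum of infinite multiplicity on $[0,\infty)$ whenever $\mathcal I_{d,0}(V)$ is finite.

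The evidence came from dimension one. There the absolutely continuous spectrum survives potentials decaying like $|x|^{-\beta}$ with $\beta>1/2$, by work of Christ--Kiselev \cite{CK} and Remling \cite{Remling}, and all square integrable potentials, by work of Deift--Killip \cite{DK}. Partial results in higher dimensions are surveyed by Denisov \cite{Den}. Becker and Yang \cite{BY} recently refuted the conjecture, and theirs is the only earlier disproof that we know.

Our purpose is to give a simpler proof of their result, \cite[Theorem~1.1]{BY}. Here $\sigma(H)$ is the spectrum of a self-adjoint operator $H$, $\sigma_{\mathrm{ess}}(H)$ is its essential spectrum, and $P_c(H)$ projects onto its continuous subspace.

\begin{theorem}[Becker--Yang]\label{thm:main}
Let $d\ge2$, $0\le\sigma<1/3$ and $\delta>0$. There exists a smooth bounded potential $V\ge0$ on $\R^d$ with
\[
 \|V\|_\infty+\mathcal I_{d,0}(V)+\mathcal I_{d,\sigma}(V)<\delta
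\]
for which $H_V\coloneqq-\Delta+V$, with domain $H^2(\R^d)$, has
\[
 \sigma(H_V)=\sigma_{\mathrm{ess}}(H_V)=[0,\infty),\qquad P_c(H_V)=0 .
\]
\end{theorem}

The design of the potential is due to Becker and Yang. On each of a sparse sequence of annuli, a weak lens, periodic in the angle, guides outgoing waves into thin channels. Barriers made of periodic pieces then close the channels. We also take from \cite{BY} the rate at which the channels narrow, the use of caps to confine an additional variable, and the final spectral averaging and dilation. The analysis differs in three ways.

First, we work at energies $z$ with $\Im z>0$. The bound $\Im z\,\|u\|\le\|(H_V-z)u\|$ then controls any approximate solution, so errors need only be small \emph{relative to the solution itself}. This removes the Hankel asymptotics, the reflection coefficients, the lower bounds on mass, and all excluded energies from the planar argument.

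Second, we do not construct oscillatory solutions in the lens. A local algebraic iteration reduces the equation to a scalar one, about whose solutions we need almost nothing. The iteration never divides by the momentum, so low energies need no separate treatment. Likewise, one explicit barrier serves all energies.

Third, the resulting estimate is uniform on half-lines $\Re z\le N$. It therefore passes from $\R^d$ to $\R^{d+1}$ by the spectral theorem.

The tools are classical. The reduction in the lens is an elementary version of the almost invariant subspaces of Born--Oppenheimer theory \cite{MS,PST}; see also \cite{BDT}. The decay estimates follow Combes--Thomas \cite{CT} and Agmon \cite{Agmon}, and the use of long pieces with a spectral gap as barriers goes back at least to Simon--Spencer \cite{SS}. The criterion for point spectrum is that of Simon--Wolff \cite{SW}, as extended by Howland \cite{Howland} and Combes--Hislop \cite{CH}. We prove the forms that we use. Beyond standard functional analysis, we quote only Ince's theorem on the gaps of the Mathieu operator.

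\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:averaging} defines confining potentials and shows that they lead to pure point spectrum. Section~\ref{sec:planar} builds a confining potential in the plane. Section~\ref{sec:dimensions} raises the dimension and finishes the proof.

\medskip\noindent\textbf{AI disclosure.} This article, including its proofs, was written by an AI model.

\medskip\noindent\textbf{Notation.}
Potentials are real and bounded. We put $G_V(z)\coloneqq(H_V-z)^{-1}$ and $\eta\coloneqq\Im z$, and $B_r$ is the open ball of radius $r$ about the origin. Unmarked norms are $L^2$ norms or operator norms, and $\langle\cdot,\cdot\rangle$ is linear in the second argument. We fix an even $\psi\in C_c^\infty(\R;[0,1])$ that equals one on $[-1,1]$ and vanishes outside $(-\frac54,\frac54)$.

If $\chi$ is real, Lipschitz and compactly supported, and $(-\Delta+V-z)u=0$ near its support, then testing against $\chi^2u$ gives
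\begin{equation}\label{eq:energy}
 \|\nabla(\chi u)\|^2+\int(V-\Re z)|\chi u|^2=\|u\nabla\chi\|^2 .
\end{equation}
For $V\ge-1$ and $\Re z\le N$, this bounds local $H^1$ norms of $u$ by $L^2$ norms on slightly larger sets, uniformly in $V$ and $z$.

\section{Confinement and spectral averaging}\label{sec:averaging}

For a large parameter $b$ and $N\in\mathbb N$, let
\[
 \mathcal Z_N(b)\coloneqq\{z\in\mathbb C:\ \Re z\le N,\ b^{-N}\le\Im z\le1\}.
\]
A quantity depending on $b$ and $z$ is \emph{negligible} if, for all $n$ and $N$, it is $O(b^{-n})$ uniformly for $z\in\mathcal Z_N(b)$ as $b\to\infty$. It stays negligible when multiplied by fixed powers of $b$ and $\eta^{-1}$. We call a potential $V\ge0$ \emph{confining with exponent $p\ge2$} if, along the scales $b=b_k\coloneqq2^{p^k}$,
\[
 \|\1_{|x|\ge b_{k+1}}G_V(z)\1_{|x|<b_k}\|\quad\text{is negligible.}
\]

\begin{proposition}\label{prop:averaging}
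Let $V$ be confining and $\cC(x)\coloneqq\exp(-\sqrt{1+|x|^2})$. Then $P_c(H_V+t\,\cC^2)=0$ for almost every $t\in\R$.
\end{proposition}

\begin{proof}
Write $H\coloneqq H_V$, $H_t\coloneqq H+t\,\cC^2$ and $\alpha\coloneqq dp^2+1$.

\emph{Step 1: solving at almost every real energy.}
Let $D_k$ be the Dirichlet restriction of $H$ to $B_{b_{k+2}}$. By comparison with the Dirichlet Laplacian, $D_k$ has $O(b_{k+2}^d)=O(b_k^{\alpha-1})$ eigenvalues below any fixed level. Since $\sum b_k^{-1}<\infty$, the Borel--Cantelli lemma gives a Borel null set $Z$ such that each $E\in\R\setminus Z$ satisfies $\dist(E,\sigma(D_k))\ge b_k^{-\alpha}$ for all large $k$.

Fix such an $E$ and an integer $N>\max(E,\alpha p^2)$. For large $k$ and $f\in L^2(B_{b_k})$, put $z\coloneqq E+ib_k^{-N}$, $u\coloneqq G_V(z)f$ and $v\coloneqq\chi u$. Here $\chi(x)$ is a fixed smooth function of $|x|-b_{k+1}$, equal to one on $B_{b_{k+1}+1}$ and to zero outside $B_{b_{k+1}+2}$. Confinement and \eqref{eq:energy} give $\|[\Delta,\chi]u\|\le Cb_k^{-N}\|f\|$. Since $(D_k-z)v=f-[\Delta,\chi]u$, we get $\|v\|\le2b_k^\alpha\|f\|$. The remainder
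\[
 f_1\coloneqq f-(H-E)v=[\Delta,\chi]u-ib_k^{-N}v
\]
lies in $L^2(B_{b_{k+2}})$ and has norm at most $Cb_k^{\alpha-N}\|f\|$. As $N>\alpha p^2$, it follows that $b_{k+2}^\alpha\|f_1\|\le\frac12b_k^\alpha\|f\|$ for large $k$.

Repeat the construction with $f_1$ at scale $b_{k+2}$, and so on, and add the functions $v$. Since $H$ is closed, the sum $w$ satisfies
\[
 (H-E)w=f,\qquad\|w\|\le4b_k^\alpha\|f\|.
\]
Now split any element of $\Ran\cC$ over a large ball and the shells $B_{b_k}\setminus B_{b_{k-1}}$. Because $\sum b_k^\alpha e^{-b_{k-1}}<\infty$, we obtain $\Ran\cC\subset\Ran(H-E)$. In particular $H-E$ has dense range and is injective. By the closed graph theorem, $F\coloneqq(H-E)^{-1}\cC$ is bounded from $L^2$ to $H^2$. By Rellich's theorem, $\cC F$ is compact on $L^2$.

\emph{Step 2: the continuous spectrum of $H_t$ is carried by $Z$.}
Suppose that $E\notin Z$ is not an eigenvalue of $H_t$. We have
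\[
 (H_t-E)F=\cC(1+t\,\cC F),
\]
and the left side is injective. Thus $1+t\,\cC F$ is injective, and hence invertible by the Fredholm alternative. So every $g=\cC f$ lies in $\Ran(H_t-E)$, and its spectral measure $\mu_t$ for $H_t$ satisfies $\mu_t([E-\rho,E+\rho])=O(\rho^2)$ as $\rho\to0$. A finite measure gives no mass to the set where its symmetric derivative vanishes. Hence $\mu_t$ is carried by $Z$ and the countably many eigenvalues of $H_t$.

\emph{Step 3: averaging.}
Fix $\Im z>0$ and $g=\cC f$. The function $t\mapsto\langle g,(H_t-z)^{-1}g\rangle$ is analytic and bounded for $\Im t\le0$. Poisson's formula gives
\[
 \frac1\pi\int_\R\langle g,(H_t-z)^{-1}g\rangle\frac{dt}{1+t^2}=\langle f,\cC v\rangle,
 \qquad v\coloneqq(H-i\,\cC^2-z)^{-1}\cC f .
\]
Taking the imaginary part of $\langle v,(H-i\,\cC^2-z)v\rangle=\langle\cC v,f\rangle$ shows that $\|\cC v\|\le\|f\|$. The measure $\int\mu_t\,(1+t^2)^{-1}dt$ therefore has a bounded Borel transform, so it is absolutely continuous. Thus $\mu_t(Z)=0$ for almost every $t$, and then $\mu_t$ is pure point by Step~2. Let $f$ run through a countable dense set. Since $\Ran\cC$ is dense, the proposition follows.
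\end{proof}

Two observations will be used to verify confinement. If $u\in H^2$ vanishes outside a set $\Omega$, then
\begin{equation}\label{eq:approx}
 \|\1_{\Omega^c}G_V(z)f\|\le\|G_V(z)f-u\|\le\eta^{-1}\|(H_V-z)u-f\| .
\end{equation}
The second observation lets us consider one scale at a time.

\begin{lemma}\label{lem:local}
Let $\Lambda\subset\Omega$ be measurable, and suppose that $V=V'$ on $\Omega\setminus\Lambda$. Then
\[
 \|\1_{\Omega^c}G_V(z)\1_\Lambda\|\le\bigl(1+\eta^{-1}\|V-V'\|_\infty\bigr)^2\,\|\1_{\Omega^c}G_{V'}(z)\1_\Lambda\| .
\]
\end{lemma}

\begin{proof}
Put $W\coloneqq V-V'$ and $\Gamma\coloneqq\1_{\Omega^c}G_{V'}\1_\Lambda$. By the resolvent identity, $\1_{\Omega^c}G_V\1_\Lambda$ equals $\Gamma(1-WG_V\1_\Lambda)$ if $W$ vanishes off $\Lambda$. It equals $(1-\1_{\Omega^c}G_VW)\Gamma$ if $W$ vanishes on $\Omega$. In general, change the potential in these two steps.
\end{proof}

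\section{Planar estimates}\label{sec:planar}

We first write down the potential that confines sources in the disk $B_b$. With $0\le\sigma<1/3$ fixed and $b$ large, set
\[
 \epsilon\coloneqq\tfrac13-\sigma,\qquad R\coloneqq b^3,\qquad L\coloneqq b^\epsilon .
\]
Let $(r,\theta)$ be polar coordinates. The lens will vary in $r$ on the length scale
\[
 \ell(r)\coloneqq b+\int_0^{(2R-r)_+}\bigl(1-\psi(x/b)\bigr)\psi(2x/R)\dd x .
\]
This function is smooth and nonincreasing. It is constant for $r\le R$ and equals $b$ for $r\ge2R$. On $[R,2R]$ it satisfies
\begin{equation}\label{eq:ell}
 \ell\asymp b+2R-r,\qquad|\ell^{(j)}|\le C_j\ell^{1-j}.
\end{equation}
Indeed, $|\ell'|\le1$, and the higher derivatives are supported where $2R-r\asymp b$ or $2R-r\asymp R$. The lens has $M$ channels of angular width about $1/s(r)$, where
\[
 s\coloneqq R\sqrt{L/\ell},\qquad M\coloneqq\lceil2s(R)\rceil,\qquad\omega\coloneqq\frac{s^2}{r^2}.
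\]
Note that
\begin{equation}\label{eq:sizes}
 s(R)\ge b^{3/2},\qquad \frac M{s(2R)}\le\frac Cb,\qquad
 \omega\asymp\frac L\ell\ \text{ and }\ \omega\le b^{-2/3}\ \text{ on }[R,3R].
\end{equation}
The channels are described by
\[
 \xi(r,\theta)\coloneqq\frac{2s(r)}M\sin\frac{M\theta}2,\qquad U\coloneqq\tfrac12\bigl(1-\psi(\xi)\bigr).
\]
Smooth even functions of $\xi$ are smooth and $2\pi/M$-periodic in $\theta$. For $r\le R$ we have $|\xi|\le1$, and so $U=0$.

To define the barrier, let $W_1\coloneqq1$, and let $W_2,W_3,\dots$ enumerate the functions $a^2(1+\cos ax)$ with rational $a\in(0,1]$. Put
\[
 q_L(x)\coloneqq\sum_{1\le i\le L}\psi\bigl(2^{i+2}x/L-6\bigr)W_i(x).
\]
The $i$th term is supported in $(2^{-i}L,2^{1-i}L)$ and equals $W_i$ on an interval $I_i$ of length $2^{-i-1}L$. Hence $q_L\in C_c^\infty((0,L);[0,2])$. The potential at scale $b$ is
\[
 V_b\coloneqq\omega U\,\psi\bigl((r-2R)_+/L\bigr)+q_L(r-2R)\,\psi(\xi/L).
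\]
It is smooth, takes values in $[0,3]$, and is supported in $R\le r\le2R+2L$. The second term occupies a radial interval of length $L$ and a set of angles of measure at most $CLM/s(2R)\le CL/b$. By \eqref{eq:ell} and \eqref{eq:sizes},
\begin{equation}\label{eq:cost}
 \mathcal I_{2,\sigma}(V_b)\le CR^\sigma\Bigl(\int_R^{2R+2L}\frac{L^2}{\ell^2}\dd r+\frac{L^2}b\Bigr)
 \le C\,\frac{R^\sigma L^2}b=Cb^{-\epsilon}.
\end{equation}

\begin{proposition}\label{prop:planar}
The norm $\|\1_{|x|\ge3R}\,G_{V_b}(z)\1_{|x|<b}\|$ is negligible.
\end{proposition}

The proof is in \S\ref{sec:assembly}. Until its end we fix $N$ and take $z\in\mathcal Z_N(b)$. Constants may depend on $\sigma$, on $N$, and on the orders $j$ and $n$ in an estimate. They never depend on $b$, $z$ or the angular mode $m$.

We use the following notation for slow variation. Let $g$ be a function of $r$ with scalar, vector or operator values. For a positive weight $\mu(r)$, we write $g=\cO(\mu)$ if
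\[
 \|g^{(j)}(r)\|\le C_j\,\mu(r)\,\ell(r)^{-j}\qquad(j\ge0,\ R\le r\le2R).
\]
Weights multiply under products. By \eqref{eq:ell}, we have $s^a=\cO(s^a)$ and $\omega^a=\cO(\omega^a)$ for each fixed real $a$. By \eqref{eq:sizes},
\begin{equation}\label{eq:gain}
 g=\cO(\mu)\quad\Longrightarrow\quad g'=\cO(\mu\omega/L).
\end{equation}

\subsection{The angular ground state}

Let $e_m(\theta)\coloneqq(2\pi)^{-1/2}e^{im\theta}$. For an integer $m$ with $|m|\le s(R)/10$, let $\mathcal K_m\subset L^2(\mathbb S^1)$ be the closed span of the $e_j$ with $j\in m+M\Z$. Multiplication by $U$ preserves this space, so we may define
\[
 K(r)\coloneqq-s(r)^{-2}\partial_\theta^2+U(r,\cdot)\quad\text{on }\mathcal K_m\cap H^2(\mathbb S^1).
\]

\begin{lemma}\label{lem:angular}
The operator $K(r)$ has exactly one eigenvalue $\lambda(r)$ below $\frac12$. It is simple and lies in $[0,\frac25]$. Let $\Pi(r)$ be its projection and $T\coloneqq(K-\lambda)^{-1}(1-\Pi)$. There is a smooth choice $\phi(r)$ of normalized eigenfunction, equal to $e_m$ for $r\le R$ and independent of $r$ for $r\ge2R$, such that $\lambda$, $\phi$ and $T$ are $\cO(1)$. Moreover,
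\begin{equation}\label{eq:concentration}
 \|(1-\psi(\xi/L))\phi\|\le Ce^{-L/5}.
\end{equation}
\end{lemma}

\begin{proof}
Functions in $\mathcal K_m$ are determined by their values on the cell $|\theta|\le\pi/M$. In the variable $x\coloneqq s\theta$ we have $K=-\partial_x^2+U$ and $\frac2\pi|x|\le|\xi|\le|x|$ on this cell. Thus $U=0$ for $|x|\le1$ and $U=\frac12$ for $|x|\ge2$.

If $v(0)=0$, then $\int_{|x|\le2}|v|^2\le2\int|v'|^2$ by Cauchy--Schwarz, and so $\int(|v'|^2+U|v|^2)\ge\frac12\int|v|^2$. By the min--max principle, the second eigenvalue is at least $\frac12$. The function $e^{im\theta}e^{-|x|/4}$ on the cell extends to an element of $\mathcal K_m\cap H^1$. At most the fraction $e^{-1/2}$ of its mass on the cell lies in $|x|\ge1$. Hence
\[
 \lambda\le\frac{m^2}{s^2}+\frac1{16}+\frac{e^{-1/2}}2<\frac25 .
\]

The circle $|\zeta|=\frac9{20}$ therefore stays at distance at least $\frac1{20}$ from $\sigma(K)$. On this circle, $(K-\zeta)^{-1}$ and $s^{-2}\partial_\theta^2(K-\zeta)^{-1}$ are uniformly bounded. Also $U=\cO(1)$ as a multiplication operator, because $\xi/s$ is independent of $r$ and $\xi$ is bounded on the support of $\psi'(\xi)$. It follows that $\|K^{(j)}(K-\zeta)^{-1}\|\le C_j\ell^{-j}$, and hence $(K-\zeta)^{-1}=\cO(1)$. The formulas
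\[
 \Pi=\oint(\zeta-K)^{-1}\frac{d\zeta}{2\pi i},\quad
 \lambda\Pi=\oint\zeta(\zeta-K)^{-1}\frac{d\zeta}{2\pi i},\quad
 T=\oint\frac{(K-\zeta)^{-1}}{\zeta-\lambda}\frac{d\zeta}{2\pi i}
\]
show first that $\Pi$ and $\lambda\Pi$ are $\cO(1)$. Define $\phi$ by Kato's transport equation \cite{Kato},
\[
 \phi'=\Pi'\phi,\qquad\phi(R)=e_m .
\]
Since $\Pi'=\Pi'\Pi+\Pi\Pi'$, the vector $v\coloneqq(1-\Pi)\phi$ solves $v'=-\Pi'v$ with $v(R)=0$, so it vanishes. Since $\Pi\Pi'\Pi=0$, the norm of $\phi$ is constant. Differentiating the transport equation gives $\phi=\cO(1)$. Then $\lambda=\langle\phi,\lambda\Pi\phi\rangle=\cO(1)$, and the third formula gives $T=\cO(1)$. The formulas also show that $\phi$ and $T$ are smooth in $r$ as maps into $H^2(\mathbb S^1)$.

Finally, apply \eqref{eq:energy} on the circle, in the variable $x$, with $\chi=e^\Phi$ and $\Phi\coloneqq\frac15(|\xi|-\frac54)_+$. Since $|\partial_x\xi|\le1$, we obtain
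\[
 \Bigl(\frac12-\frac25-\frac1{25}\Bigr)\int_{|\xi|>5/4}e^{2\Phi}|\phi|^2\dd\theta\le\frac25 .
\]
This implies \eqref{eq:concentration}.
\end{proof}

\subsection{Reduction to a scalar equation in the lens}

From now on we identify a function $u$ on $\R^2$ with $r^{1/2}u\in L^2(dr\,d\theta)$. On functions of $r\le2R+L$ with values in $\mathcal K_m$, we then have
\begin{equation}\label{eq:polar}
 \begin{gathered}
 H_{V_b}-z=\mathcal P+q_L(r-2R)\psi(\xi/L),\\
 \mathcal P\coloneqq-\partial_r^2+Q+\omega(K-\lambda),\qquad Q\coloneqq\omega\lambda-\frac1{4r^2}-z .
 \end{gathered}
\end{equation}
Outside $[R,2R]$, the function $\phi$ is locally constant, and $\mathcal P(\phi y)=(-y''+Qy)\phi$ for scalar $y(r)$. The next lemma corrects this separation of variables inside the lens. We write $Y\coloneqq(y,y')^{\mathsf T}$.

\begin{lemma}\label{lem:lens}
Let $\Re z\ge-2$ and $n\ge1$. There are smooth row vectors $X(r)=(X_1,X_2)$ and $\gamma(r)=(\gamma_1,\gamma_2)$, with $X_i\in\mathcal K_m\cap H^2(\mathbb S^1)$ orthogonal to $\phi(r)$ and $\gamma_i\in\mathbb C$, that vanish outside $[R,2R]$ and have the following property. If
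\begin{equation}\label{eq:scalar}
 y''=Qy+\omega\gamma Y\quad\text{on }[R,2R],
\end{equation}
then $u\coloneqq\phi y+XY$ satisfies
\[
 \|\mathcal Pu\|_{L^2([R,2R]\times\mathbb S^1)}\le CL^{-n}\|y\|_{L^2(R,2R)} .
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:scalar} says that $Y'=\mathsf AY$, and so $Y''=(Q+\omega\mathsf B)Y$, where
\[
 \mathsf A\coloneqq\begin{pmatrix}0&1\\Q+\omega\gamma_1&\omega\gamma_2\end{pmatrix},\qquad
 \mathsf B\coloneqq\omega^{-1}\mathsf A'+\begin{pmatrix}\gamma_1&\gamma_2\\\gamma_2(Q+\omega\gamma_1)&\gamma_1+\omega\gamma_2^2\end{pmatrix}.
\]
For arbitrary smooth $X$ and $\gamma$, substitution gives
\begin{equation}\label{eq:residual}
 \begin{gathered}
 \mathcal Pu=\omega\bigl[(K-\lambda)X-\phi\gamma-\cN(X,\gamma)\bigr]Y,\\
 \cN(X,\gamma)\coloneqq\omega^{-1}\bigl[(\phi'',2\phi')+X''+2X'\mathsf A\bigr]+X\mathsf B .
 \end{gathered}
\end{equation}

We claim that $\cN$ is a formal contraction. By \eqref{eq:gain}, both $\partial_r$ and $\omega^{-1}\partial_r$ map $\cO(L^{-j})$ to $\cO(L^{-j-1})$. Suppose that $(X,\gamma)=\cO(L^{-1})$. Since $z$ is bounded, $Q=\cO(1)$. Hence $\mathsf A=\cO(1)$, $\mathsf B=\cO(L^{-1})$ and $\cN=\cO(L^{-1})$. Now change $(X,\gamma)$ by $\cO(L^{-j})$, where $j\ge1$. Then $\mathsf A$ and $\mathsf B$ change by $\cO(L^{-j})$. So each of $\omega^{-1}X''$, $\omega^{-1}X'\mathsf A$ and $X\mathsf B$ changes by $\cO(L^{-j-1})$, and the same holds for $\cN$.

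Start from $(X^0,\gamma^0)\coloneqq0$ and define, componentwise,
\[
 \cN^j\coloneqq\cN(X^j,\gamma^j),\qquad X^{j+1}\coloneqq T\cN^j,\qquad\gamma^{j+1}\coloneqq-\langle\phi,\cN^j\rangle .
\]
Then $(K-\lambda)X^{j+1}-\phi\gamma^{j+1}=\cN^j$. Since $T$ and $\phi$ are $\cO(1)$, induction shows that all iterates are $\cO(L^{-1})$ and that $\cN^j-\cN^{j-1}=\cO(L^{-j-1})$. The iterates vanish outside $[R,2R]$, because $\phi'$ does and every operation is local in $r$.

Take $(X,\gamma)\coloneqq(X^n,\gamma^n)$. By \eqref{eq:residual}, $\mathcal Pu=\omega(\cN^{n-1}-\cN^n)Y$, so $\|\mathcal Pu(r)\|\le CL^{-n}|Y(r)|$. Finally, \eqref{eq:scalar} gives $|y''|\le C(|y|+|y'|)$. The interpolation inequality $\|y'\|\le\rho\|y''\|+C_\rho\|y\|$ on $[R,2R]$, with $\rho$ small, then gives $\|y'\|\le C\|y\|$.
\end{proof}

\subsection{Decay in the barrier}

For an interval $I$, let $\chi_I$ be a translate and dilate of a fixed smooth step function. It takes values in $[0,1]$, equals one to the left of the middle third of $I$, and vanishes to the right of it.

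\begin{lemma}\label{lem:gap}
Let $W\ge-1$ be a potential on $\R$, let $\Re z\le N$, and suppose that $\dist(z,\sigma(-\partial^2+W))\ge c>0$. If $-y''+Wy=zy$ on an interval $I$ with $|I|\ge1$, then for every $n$,
\[
 \|[\partial^2,\chi_I]y\|\le C(n,N,c)\,|I|^{-n}\|y\|_{L^2(I)} .
\]
\end{lemma}

\begin{proof}
Take intervals $I=J_0\supset\dots\supset J_{2n+1}$ with equally spaced endpoints, the last being the middle third of $I$. Let $\chi_j\in C_c^\infty(J_j;[0,1])$ equal one on $J_{j+1}$, with $|\chi_j'|+|\chi_j''|\le C/|I|$. Identity \eqref{eq:energy} gives
\[
 \|y\|_{H^1(J_{j+1})}\le C\|y\|_{L^2(J_j)} .
\]
Since $(-\partial^2+W-z)\chi_jy=-[\partial^2,\chi_j]y$, the spectral assumption gives
\[
 \|y\|_{L^2(J_{j+1})}\le c^{-1}\|[\partial^2,\chi_j]y\|\le C|I|^{-1}\|y\|_{H^1(J_j)} .
\]
Using these bounds alternately, we get $\|y\|_{H^1(J_{2n+1})}\le C|I|^{-n}\|y\|_{L^2(I)}$.
\end{proof}

\begin{lemma}\label{lem:barrier}
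For every $N$ there is $c>0$ with the following property. For all large $L$ and all $z$ with $\Re z\le N$, there is an interval $I\subset(0,L)$ such that
\[
 \|[\partial^2,\chi_I]y\|\le C(n,N)\,L^{-n}\|y\|_{L^2(0,L)}\qquad(n\ge1)
\]
whenever $-y''+(q_L+e)y=zy$ on $(0,L)$ for a real function $e$ with $|e|\le c$.
\end{lemma}

\begin{proof}
Ince's theorem states that all gaps of the Mathieu operator $-\partial^2+\cos x$ on $L^2(\R)$ are open; see \cite{Ince} or \cite[\S XIII.16, Example~1]{RS}. In particular, the spectrum $\Sigma$ of $-\partial^2+1+\cos x$ has gaps at arbitrarily high energies. The potential $a^2(1+\cos ax)$ gives the spectrum $a^2\Sigma$. If $E\ge1$, there is a rational $a\in(0,1]$ for which $E/a^2$ lies in one of these gaps. If $E<1$, then $E\notin\sigma(-\partial^2+W_1)$. So every real $E$ lies outside $\sigma(-\partial^2+W_i)$ for some $i$.

The potential $W_1$ serves all $E\le0$, and $[0,N]$ is compact. Hence there are $i_0$ and $c\in(0,\frac12]$ such that every $z$ with $\Re z\le N$ satisfies $\dist(z,\sigma(-\partial^2+W_i))\ge2c$ for some $i\le i_0$. Apply Lemma~\ref{lem:gap} with $I\coloneqq I_i$ and $W\coloneqq W_i+e\1_I$, noting that $|I|\ge2^{-i_0-1}L$.
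\end{proof}

\subsection{Assembling an approximate solution}\label{sec:assembly}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
Write $H\coloneqq H_{V_b}$ and fix an arbitrary $n>N/\epsilon$. Expand $f\in L^2(B_b)$ as $\sum_mf_m(r)e_m(\theta)$. Call the mode $m$ \emph{closed} if
\[
 (m^2-\tfrac14)r^{-2}\ge\Re z+1\quad\text{for all }r\in[b,2b],
\]
and \emph{open} otherwise. If $m$ is open, then $\Re z\ge-2$ and $|m|\le Cb\le s(R)/10$. We treat two cases: $f$ contains only closed modes, or $f$ consists of a single open mode. In each we find $v\in H^2(\R^2)$, supported in $B_{3R}$, with
\begin{equation}\label{eq:goal}
 \|(H-z)v-f\|\le CL^{-n}\eta^{-1}\|f\| .
\end{equation}
There are at most $Cb$ open modes, so \eqref{eq:approx} then bounds the norm in the proposition by $CbL^{-n}\eta^{-2}$. Since $n$ is arbitrary, this suffices.

\emph{Closed modes.}
Let $G_0(z)f=\sum y_me_m$ be the free solution. On $I\coloneqq(b,2b)$, the coefficient $y_m$ solves $-y''+Wy=zy$ with $W=(m^2-\frac14)r^{-2}$. Extend $W$ to $\R$ by its endpoint values. Then $W\ge\max(-1,\Re z+1)$, so Lemma~\ref{lem:gap} applies with $c=1$, uniformly in $m$. Since $V_b=0$ on $B_{2b}$, the function $v\coloneqq\chi_I(r)G_0(z)f$ satisfies
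\[
 \|(H-z)v-f\|^2=\sum_m\|[\partial_r^2,\chi_I]y_m\|^2\le Cb^{-2n}\|G_0(z)f\|^2 .
\]
This gives \eqref{eq:goal}.

\emph{An open mode.}
Let $f=f_me_m$ and $r_*\coloneqq2R+L$. Take $X$ and $\gamma$ from Lemma~\ref{lem:lens}. For a constant $\kappa$, consider the linear equation
\begin{equation}\label{eq:ode}
 y''=\bigl(Q+q_L(r-2R)\bigr)y+\omega\gamma Y-\kappa f_m,\qquad0<r\le r_* .
\end{equation}
For $r\le R$ we have $Q=(m^2-\frac14)r^{-2}-z$, so there \eqref{eq:ode} is the free radial equation. Let $y_0$ be the solution with $\kappa=1$ for which $y_0e_m=G_0(z)f$ on $B_R$. Let $y_1$ be the solution with $\kappa=0$ that equals the regular free solution $\sqrt r\,J_{|m|}(\sqrt z\,r)$ for $r\le R$. Choose $(\kappa,\beta)\ne(0,0)$ so that $y\coloneqq\kappa y_0+\beta y_1$ vanishes at $r_*$, and put
\[
 u\coloneqq\phi y+XY .
\]
This function belongs to $H^2(B_{r_*})$ and vanishes on $\partial B_{r_*}$. Since $y(r)=\langle\phi(r),u(r)\rangle$, we have $\|y\|\le\|u\|$. By \eqref{eq:polar}, $(H-z)u=\kappa f+g$ on $B_{r_*}$, where
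\[
 g=\begin{cases}
 0,&r<R,\\
 \mathcal Pu,&R<r<2R,\\
 q_L(r-2R)\bigl(\psi(\xi/L)-1\bigr)\phi y,&2R<r<r_* .
 \end{cases}
\]
Lemma~\ref{lem:lens} and \eqref{eq:concentration} give $\|g\|\le CL^{-n}\|u\|$. For large $b$, this is at most $\frac12\eta\|u\|$, because $\epsilon n>N$. Green's formula on $B_{r_*}$ now yields
\[
 \eta\|u\|\le\|(H-z)u\|\le|\kappa|\,\|f\|+\tfrac12\eta\|u\| .
\]
If $\kappa=0$, this forces $u=0$, which is impossible since then $y=\beta y_1\not\equiv0$. So we may normalize $\kappa=1$, and we obtain $\|u\|\le2\eta^{-1}\|f\|$.

On $(2R,r_*)$, equation \eqref{eq:ode} has the form required by Lemma~\ref{lem:barrier} in the variable $r-2R$. Indeed, $e=\omega\lambda-\frac14r^{-2}$ tends to zero uniformly by \eqref{eq:sizes}. With the interval $I$ from that lemma, set $\chi\coloneqq\chi_I(r-2R)$ and $v\coloneqq\chi u$, extended by zero. Then
\[
 (H-z)v-f=\chi g-\bigl([\partial_r^2,\chi]y\bigr)\phi .
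\]
Both terms have norm at most $CL^{-n}\|u\|$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{The planar potential}\label{sec:planar-potential}

Let $b_k\coloneqq2^{4^k}$ and $V\coloneqq\sum_{k\ge k_0}V_{b_k}$, with $k_0$ large. The $k$th term is supported in $B_{b_{k+1}}\setminus B_{b_k}$, because $3b_k^3<b_{k+1}$. Hence $V$ is smooth and $0\le V\le3$, and $\mathcal I_{2,\sigma}(V)<\infty$ by \eqref{eq:cost}. Proposition~\ref{prop:planar} and Lemma~\ref{lem:local}, with $\Lambda=B_{b_k}$ and $\Omega=B_{b_{k+1}}$, show that $V$ is confining with exponent $4$.

\section{Higher dimensions and the proof of the theorem}\label{sec:dimensions}

\subsection{Adding one variable}

\begin{proposition}\label{prop:dimension}
For every $d\ge2$ and $0\le\sigma<1/3$, there is a smooth, bounded, confining potential $V\ge0$ on $\R^d$ with $\mathcal I_{d,\sigma}(V)<\infty$.
\end{proposition}

\begin{proof}
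The case $d=2$ is \S\ref{sec:planar-potential}. Suppose that $V$ is such a potential on $\R^d$, with exponent $p$ and scales $b_k$. Write $(x,y)\in\R^d\times\R$. For each large $k$ divisible by three, put $S\coloneqq b_{k+1}$ and
\[
 w_k(y)\coloneqq q_S(|y|-S^2),\qquad
 V_k^{\rm cap}(x,y)\coloneqq\psi(|x|/S)\,w_k(y),\qquad
 \Omega_k\coloneqq\{|x|<S,\ |y|<2S^2\}.
\]
Both $\Omega_k$ and the support of $V_k^{\rm cap}$ lie in $B_{3S^2}\subset B_{b_{k+3}}$. The support avoids $B_{b_k}$, while $\Omega_k$ contains this ball. The caps thus have disjoint supports, and
\[
 \widetilde V(x,y)\coloneqq V(x)+\sum_kV_k^{\rm cap}(x,y)
\]
is smooth, bounded and nonnegative. Integration in $y$ shows that the first term contributes
\[
 \mathcal I_{d+1,\sigma}(V)=\mathcal I_{d,\sigma}(V)\int_\R(1+y^2)^{(\sigma-d)/2}\dd y<\infty .
\]
Each cap has volume $O(S^{d+1})$ and lies at distance at least $S^2$ from the origin. Hence $\mathcal I_{d+1,\sigma}(V_k^{\rm cap})\le CS^{d+1}S^{2(\sigma-d)}\le CS^{-1/3}$, which is summable in $k$.

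It remains to prove confinement. Fix $k$ and put $b\coloneqq b_k$. On $\Omega_k\setminus B_b$, the potential $\widetilde V$ agrees with $V'(x,y)\coloneqq V(x)+w_k(y)$. The operator $H_{V'}$ is the sum of the commuting nonnegative operators $H_V$ and $H_{w_k}$. Diagonalizing each of them in turn gives
\[
 \|\1_{\Omega_k^c}G_{V'}(z)\1_{B_b}\|
 \le\sup_{\mu\ge0}\|\1_{|x|\ge S}\,G_V(z-\mu)\1_{|x|<b}\|
 +\sup_{\mu\ge0}\|\1_{|y|\ge2S^2}\,G_{w_k}(z-\mu)\1_{|y|<b}\| .
\]
The sets $\mathcal Z_N(b)$ are invariant under $z\mapsto z-\mu$, so the first term is negligible by hypothesis. For the second, let $\zeta\in\mathcal Z_N(b)$, $f\in L^2(-b,b)$ and $u\coloneqq G_{w_k}(\zeta)f$. Apply Lemma~\ref{lem:barrier}, with $L=S$ and $e=0$, in both barriers. It shows that $v\coloneqq\chi_I(|y|-S^2)u$ satisfies
\[
 \|(H_{w_k}-\zeta)v-f\|\le CS^{-n}\|u\|\le CS^{-n}(\Im\zeta)^{-1}\|f\|
\]
for every $n$. Since $v$ vanishes for $|y|\ge2S^2$, the second term is negligible by \eqref{eq:approx}.

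By Lemma~\ref{lem:local}, $\|\1_{\Omega_k^c}G_{\widetilde V}(z)\1_{B_b}\|$ is negligible too. Since $\Omega_k\subset B_{b_{k+3}}$, the potential $\widetilde V$ is confining with exponent $p^3$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V$ from Proposition~\ref{prop:dimension}. By Proposition~\ref{prop:averaging}, there is $t>0$ such that $V_1\coloneqq V+t\,\cC^2$ satisfies $P_c(H_{V_1})=0$. This potential is smooth, bounded and nonnegative, and $\mathcal I_{d,\sigma}(V_1)<\infty$. Since $V_1$ is bounded near the origin, $\mathcal I_{d,0}(V_1)$ is finite as well.

Nonnegativity gives $\sigma(H_{V_1})\subset[0,\infty)$. For the converse, take $\nu\in\R^d$ and a normalized $\chi\in C_c^\infty(B_1)$, and let $u_\rho(x)\coloneqq\rho^{-d/2}\chi(x/\rho)e^{i\nu\cdot x}$. As $\rho\to\infty$, we have $\|(-\Delta-|\nu|^2)u_\rho\|\to0$ and
\[
 \|V_1u_\rho\|^2\le C\rho^{-d}\int_{B_\rho}V_1^2\le C\rho^{-1}\,\mathcal I_{d,0}(V_1)\longrightarrow0 .
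\]
Thus $\sigma(H_{V_1})=[0,\infty)$. This set has no isolated points, so it is also the essential spectrum.

Finally, for $a>0$ let $V_a(x)\coloneqq a^2V_1(ax)$. The operator $H_{V_a}$ is unitarily equivalent to $a^2H_{V_1}$, so it has the same spectrum and spectral type. Moreover,
\[
 \|V_a\|_\infty=a^2\|V_1\|_\infty,\qquad
 \mathcal I_{d,\tau}(V_a)=a^{3-\tau}\,\mathcal I_{d,\tau}(V_1)\quad\text{for }\tau\in\{0,\sigma\}.
\]
For small $a$, the potential $V_a$ has all the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{BY} S.~Becker and M.~Yang, \emph{Lenses make many points: Pure point spectrum disproves Simon's $L^2$ conjecture}, arXiv:2610.31637 (2026).

\bibitem{BDT} V.~V.~Belov, S.~Yu.~Dobrokhotov and T.~Ya.~Tudorovskiy, \emph{Operator separation of variables for adiabatic problems in quantum and wave mechanics}, arXiv:math-ph/0503041 (2005).

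\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Absolutely continuous spectrum for one-dimensional Schr\"odinger operators with slowly decaying potentials: some optimal results}, J. Amer. Math. Soc. \textbf{11} (1998), 771--797.

\bibitem{CH} J.-M.~Combes and P.~D.~Hislop, \emph{Localization for some continuous, random Hamiltonians in $d$-dimensions}, J. Funct. Anal. \textbf{124} (1994), 149--180.

\bibitem{CT} J.-M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{DK} P.~Deift and R.~Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. \textbf{203} (1999), 341--347.

\bibitem{Den} S.~A.~Denisov, \emph{Multidimensional $L^2$ conjecture: a survey}, arXiv:1203.4255 (2012).

\bibitem{Howland} J.~S.~Howland, \emph{Perturbation theory of dense point spectra}, J. Funct. Anal. \textbf{74} (1987), 52--80.

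\bibitem{Ince} E.~L.~Ince, \emph{A proof of the impossibility of the coexistence of two Mathieu functions}, Proc. Cambridge Philos. Soc. \textbf{21} (1922), 117--120.

\bibitem{Kato} T.~Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan \textbf{5} (1950), 435--439.

\bibitem{MS} A.~Martinez and V.~Sordoni, \emph{A general reduction scheme for the time-dependent Born--Oppenheimer approximation}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002), 185--188.

\bibitem{PST} G.~Panati, H.~Spohn and S.~Teufel, \emph{Space-adiabatic perturbation theory}, Adv. Theor. Math. Phys. \textbf{7} (2003), 145--204.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics IV: Analysis of operators}, Academic Press, 1978.

\bibitem{Remling} C.~Remling, \emph{The absolutely continuous spectrum of one-dimensional Schr\"odinger operators with decaying potentials}, Comm. Math. Phys. \textbf{193} (1998), 151--170.

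\bibitem{Simon00} B.~Simon, \emph{Schr\"odinger operators in the twenty-first century}, in: Mathematical Physics 2000, Imperial College Press, 2000, 283--288.

\bibitem{SS} B.~Simon and T.~Spencer, \emph{Trace class perturbations and the absence of absolutely continuous spectra}, Comm. Math. Phys. \textbf{125} (1989), 113--125.

\bibitem{SW} B.~Simon and T.~Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. \textbf{39} (1986), 75--90.

\end{thebibliography}

\end{document}
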